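\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.55cm]{geometry}
\usepackage{hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\EE{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\ii{{\operatorname{i}}}
\newcommand\cS{{\mathcal S}}
\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\allowdisplaybreaks
\title{Ehrhart roots and $h^*$-distributions of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matroid polytopes need not be Ehrhart positive, and their $h^*$-polynomials need not be real-rooted. We ask how much of these two properties survives in arbitrary rank. We show that the Ehrhart polynomial of every matroid polytope is a nonnegative combination of specialized Schur $Q$-functions. We deduce that its real roots are smaller than $40\sqrt d$, where $d$ is the dimension, whereas for general $0/1$-polytopes they can grow linearly in $d$. In the opposite direction, we construct connected matroids that have complex Ehrhart roots with real part of order $d^{3/2}$. Their $h^*$-vectors converge to a skew-normal law, so that the central limit theorem fails for $h^*$-vectors of matroids.
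\end{abstract}

\maketitle

\section{Introduction}
\noindent
For a lattice polytope $\mathscr P$ of dimension $d$, the number of lattice points in $t\mathscr P$ is a polynomial in $t$ of degree $d$, the \textbf{Ehrhart polynomial} $\ehr(\mathscr P,t)$. Its zeros are the \textbf{Ehrhart roots} of $\mathscr P$. If its coefficients are positive then $\mathscr P$ is called \textbf{Ehrhart positive}. This article is about the case of the \textbf{matroid polytope} $\mathscr P(M)$, the convex hull of the indicator vectors of the bases of a matroid $M$.

De Loera, Haws and K\"oppe \cite{DHK} conjectured that all matroid polytopes are Ehrhart positive. Ferroni \cite{Ferroni} found counterexamples. Positivity does hold in rank two, by Ferroni, Jochemko and Schr\"oter \cite{FJS}, and more generally for positroids, by Li and Shao \cite{LiShao}. It is natural to ask which form of positivity holds for \emph{all} matroids. Our answer uses the Schur $Q$-functions $Q_\lambda$, which are indexed by partitions with distinct parts. Setting $t$ variables to one and the others to zero turns $Q_\lambda$ into a polynomial $Q_\lambda(1^t)$ in $t$.

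\begin{theorem}\label{thm:expansion}
Let $M$ be a matroid and $d=\dim\mathscr P(M)$. There are nonnegative rational numbers $c_\lambda(M)$, with $c_\varnothing(M)=1$, such that
\[
\ehr(\mathscr P(M),t)\ =\ \sum_{|\lambda|\le d}c_\lambda(M)\,Q_\lambda(1^t)\enspace .
\]
\end{theorem}

The coefficients are intersection numbers of the tautological classes of Berget, Eur, Spink and Tseng \cite{BEST}. Their nonnegativity rests on a theorem of Larson and Stapledon \cite{LS}.

An Ehrhart positive polytope has no positive real Ehrhart root. For a general lattice polytope, Beck, De Loera, Develin, Pfeifle and Stanley \cite{BDDPS} showed that real roots are smaller than $\lfloor d/2\rfloor$, and Liu and Zhang \cite{LiuZhang} improved this to $\lfloor (d-1)/2\rfloor$. A linear bound is the best possible even for $0/1$-polytopes, which can have a real root asymptotic to $d/(2\pi e)$; see \cite{BDDPS}. For matroids of arbitrary rank we know of no earlier sublinear bound. Our main result is the following.

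\begin{theorem}\label{thm:real}
Let $M$ be a matroid and $d=\dim\mathscr P(M)$. Then $\ehr(\mathscr P(M),t)\ge1$ for every real number $t\ge40\sqrt d$. In particular, all real Ehrhart roots of $\mathscr P(M)$ are smaller than $40\sqrt d$.
\end{theorem}

A partition of size at most $d$ with distinct parts has only $O(\sqrt d)$ parts, whatever the rank of $M$. The key to Theorem~\ref{thm:real} is Proposition~\ref{prop:Qpositive}, which bounds the real roots of $Q_\lambda(1^t)$ linearly in the number of parts of $\lambda$.

The second conjecture in \cite{DHK} says that the coefficients $h_0,\ldots,h_d$ of the \textbf{$h^*$-polynomial} of a matroid polytope are unimodal. Real-rootedness, which is stronger, was proved for sparse paving matroids of rank two in \cite{FJS}. Fu \cite{Fu} showed that it fails for other matroids of rank two, although log-concavity holds for all of them. Adiprasito and Zhang \cite{AZ} proved unimodality for uniform matroids. Their argument near the maximum compares the coefficients with a Gaussian.

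The \textbf{$h^*$-distribution} is the probability distribution proportional to $h_0,\ldots,h_d$; see \cite{BHMMV}. For real-rooted polynomials it is asymptotically normal as soon as its variance tends to infinity \cite{Harper}. One may hope that this consequence of real-rootedness still holds for all matroids. We show that it does not.

\begin{theorem}\label{thm:limit}
For every $a\ge2$ there is a connected matroid $M_a$ of rank $2a+1$ on $5a$ elements with the following property. If $K_a$ has the $h^*$-distribution of $\mathscr P(M_a)$ then, as $a\to\infty$,
\[
\frac{12a-5K_a}{\sqrt a}\ \longrightarrow\ \sqrt{\frac{157}{15}}\;N+\frac{|N'|}{\sqrt7}
\]
in distribution, where $N$ and $N'$ are independent standard normal variables. In particular, no affine normalization of $K_a$ is asymptotically standard normal.
\end{theorem}

The same matroids show that Theorem~\ref{thm:real} has no analogue for complex roots. It was conjectured in \cite{BDDPS} that Ehrhart roots have real part between $-d$ and $d-1$. This is false for general lattice polytopes \cite{Higashitani,OhsugiShibata}. We show that for matroids it fails by an unbounded factor.

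\begin{theorem}\label{thm:complex}
For every $k\ge1$ there are constants $c,C>0$ such that the following hold for all large $a$, where $d=5a-1$. The polynomial $\ehr(\mathscr P(M_a),t)$ has at least $k$ roots with real part at least $c\,d^{3/2}$. The $h^*$-polynomial of $\mathscr P(M_a)$ has at least $k$ nonreal roots at distance at most $C/\sqrt d$ from $1$.
\end{theorem}

These results do not decide the unimodality conjecture. Theorem~\ref{thm:limit} only shows that it cannot be proved by approximating $h^*$-vectors by a Gaussian. Moreover, Theorem~\ref{thm:real} concerns the values of the Ehrhart polynomial and not its coefficients after a shift, and we do not claim that the order $\sqrt d$ is optimal.\\

\noindent\textbf{Outline:} Section~\ref{sec:prelim} collects the results that we quote. We prove Theorem~\ref{thm:expansion} in Section~\ref{sec:ehrhart} and Theorem~\ref{thm:real} in Section~\ref{sec:real}. The matroids $M_a$ are introduced in Section~\ref{sec:hstar}, which is independent of the two sections before it and contains the proofs of Theorems~\ref{thm:limit} and~\ref{thm:complex}. Section~\ref{sec:open} lists open questions.

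\section{Preliminaries}\label{sec:prelim}
\noindent
We refer to \cite{Schrijver} for matroids and their polytopes, and to \cite{Macdonald} for symmetric functions.

\subsection{Matroids}
A matroid on $n$ elements is \textbf{connected} if and only if its polytope has dimension $n-1$. The \textbf{independence polytope} of a matroid is the convex hull of the indicator vectors of its independent sets.

The independent sets of the \textbf{union} $M\vee M'$ of two matroids on $E$ are the unions of an independent set of $M$ and one of $M'$. The independence polytope of $M\vee M'$ consists of the points of $[0,1]^E$ that lie in the Minkowski sum of the two independence polytopes \cite[Chapters 42 and 44]{Schrijver}.

The bases of the \textbf{truncation} to rank $k$ are the independent sets of size $k$. Its matroid polytope is the slice of the independence polytope with coordinate sum $k$.

\subsection{Matroid polytopes}
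Let $M$ be a matroid on $\{1,\ldots,n\}$. For a permutation $\sigma$ let $B_\sigma$ be the lexicographically first basis in the order $\sigma(1),\ldots,\sigma(n)$. Brion's formula for the braid fan states that for integers $t\ge0$
\begin{equation}\label{eq:brion}
\sum_{m\in t\mathscr P(M)\cap\ZZ^n}T^m\ =\ \sum_{\sigma}\frac{\prod_{i\in B_\sigma}T_i^{\,t}}{\prod_{i=1}^{n-1}\bigl(1-T_{\sigma(i+1)}/T_{\sigma(i)}\bigr)}\enspace .
\end{equation}

We use the following facts from \cite{BEST}. The permutohedral variety $X_n$ is a smooth projective toric variety of dimension $n-1$ whose fixed points are the permutations. Suppose that an equivariant Chow class $f$ restricts to $f_\sigma(x_1,\ldots,x_n)$ at $\sigma$. Then the sum
\begin{equation}\label{eq:localization}
\sum_\sigma\frac{f_\sigma}{\prod_{i=1}^{n-1}\bigl(x_{\sigma(i)}-x_{\sigma(i+1)}\bigr)}
\end{equation}
has no poles, and its value at $x=0$ is the degree $\deg f$. There are nef divisor classes $\alpha$ and $\beta$ that restrict to $-x_{\sigma(n)}$ and $x_{\sigma(1)}$. There is a \textbf{tautological class} $\cS_M^\vee$ in $K$-theory whose Chern roots at $\sigma$ are the $x_i$ with $i\in B_\sigma$. We write $f(\cS_M^\vee)$ for a symmetric function $f$ evaluated at the Chern roots.

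Every torus-invariant subvariety of $X_n$ is a product of smaller permutohedral varieties. The restriction of $\cS_M^\vee$ to it is a sum of tautological classes of minors of $M$, one pulled back from each factor.

\begin{theorem}[Larson and Stapledon {\cite[Corollary 1.10]{LS}}]\label{thm:LS}
For every matroid $M$ on $n$ elements and every partition $\mu$ of $n-1$, the Schur function $s_\mu$ satisfies $\deg s_\mu(\cS_M^\vee)\ge0$.
\end{theorem}

For connected $M$ these degrees are the Schubert coefficients of $M$, which are related to standard Young tableaux in \cite{HSVV}. For disconnected $M$ they vanish.

\subsection{Ehrhart theory}
The coefficients of $h^*(\mathscr P,x)=h_0+\cdots+h_dx^d$ are defined by $\ehr(\mathscr P,t)=\sum_kh_k\binom{t+d-k}{d}$. They are nonnegative \cite{Stanley}. Let $V=h^*(\mathscr P,1)$ and let $K$ be a random variable with $\PP(K=k)=h_k/V$. Then for all complex $t$
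\begin{equation}\label{eq:hstar}
\ehr(\mathscr P,t)\ =\ \frac{V}{d!}\;\EE\prod_{i=1}^d(t+i-K)\enspace .
\end{equation}

\subsection{Schur \texorpdfstring{$Q$}{Q}-functions}
Put
\[
q(y)=\frac{1+y}{1-y}\qquad\text{and}\qquad q(y)^t=\sum_{n\ge0}q_n(t)\,y^n\enspace .
\]
As $\log q(y)$ has nonnegative coefficients and a positive linear term, $q_n(t)>0$ for $t>0$. We need the following facts from \cite[III.8]{Macdonald}. Define $Q_{a,b}(t)$ for $a,b\ge0$ by
\begin{equation}\label{eq:tworow}
\sum_{a,b\ge0}Q_{a,b}(t)\,y^az^b\ =\ \bigl(q(y)^tq(z)^t-1\bigr)\,\frac{y-z}{y+z}\enspace .
\end{equation}
Write a partition with distinct parts as $\lambda_1>\cdots>\lambda_\ell\ge0$ with $\ell$ even, appending a zero if necessary. Then
\begin{equation}\label{eq:pfaffian}
Q_\lambda(1^t)\ =\ \Pf\bigl(Q_{\lambda_i,\lambda_j}(t)\bigr)_{1\le i,j\le\ell}\enspace .
\end{equation}
This polynomial has degree $|\lambda|$ and a positive leading coefficient. The Cauchy identity specializes to
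\begin{equation}\label{eq:cauchy}
\prod_iq(x_i)^t\ =\ \sum_\lambda P_\lambda(x)\,Q_\lambda(1^t)\enspace .
\end{equation}
Each Schur $P$-function $P_\lambda$ is a nonnegative integer combination of Schur functions \cite{Stembridge}.

We also need a Pfaffian identity of Okada \cite{Okada}; see also \cite{IOTZ}. For vectors $x,a$ of length $2m$, let $W(x;a)$ be the determinant whose $i$-th row is $(1,x_i,\ldots,x_i^{m-1},a_i,a_ix_i,\ldots,a_ix_i^{m-1})$. Then
\begin{equation}\label{eq:okada}
\Pf\left(\frac{(a_i-a_j)(b_i-b_j)}{x_i-x_j}\right)_{1\le i,j\le2m}\ =\ \pm\,\frac{W(x;a)\,W(x;b)}{\prod_{i<j}(x_i-x_j)}\enspace .
\end{equation}

Finally we recall \textbf{Fekete's criterion} \cite[Chapter 2]{Karlin}. If all minors of order at most $\ell$ with consecutive rows and consecutive columns are positive, then all minors of order at most $\ell$ are positive.

\section{Ehrhart polynomials}\label{sec:ehrhart}
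\noindent
In this section we prove Theorem~\ref{thm:expansion}. The next formula is a symmetric variant of the exceptional Hirzebruch--Riemann--Roch formula of \cite{BEST}, and it is proved by the same method. The substitution that we use appears in the work of Eur, Fink, Larson and Spink \cite{EFLS} on delta-matroids.

\begin{proposition}\label{prop:HRR}
Let $M$ be a matroid on $n$ elements. Then $\ehr(\mathscr P(M),t)=\sum_\lambda c_\lambda(M)\,Q_\lambda(1^t)$, where
\[
c_\lambda(M)\ :=\ 2^{1-n}\sum_{j+k=n-1-|\lambda|}\deg\bigl(P_\lambda(\cS_M^\vee)\,\alpha^j\beta^k\bigr)\enspace .
\]
\end{proposition}

\begin{proof}
Let $t\ge0$ be an integer and substitute $T_i=q(x_i)$ in \eqref{eq:brion}. We have
\[
1-\frac{q(x_j)}{q(x_i)}\ =\ \frac{2(x_i-x_j)}{(1+x_i)(1-x_j)}\enspace .
\]
Hence the right side of \eqref{eq:brion} becomes
\[
2^{1-n}\prod_{i=1}^n(1-x_i^2)\ \sum_\sigma\frac{\prod_{i\in B_\sigma}q(x_i)^t}{(1+x_{\sigma(n)})(1-x_{\sigma(1)})}\cdot\frac1{\prod_{i=1}^{n-1}(x_{\sigma(i)}-x_{\sigma(i+1)})}\enspace .
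\]
By \eqref{eq:cauchy}, the first fraction is the restriction to $\sigma$ of
\[
\frac1{(1-\alpha)(1-\beta)}\sum_\lambda Q_\lambda(1^t)\,P_\lambda(\cS_M^\vee)\enspace .
\]
Now let $x\to0$. The left side of \eqref{eq:brion} tends to $\ehr(\mathscr P(M),t)$, and \eqref{eq:localization} evaluates the right side. This proves the identity for all integers $t\ge0$, and hence as an identity of polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
The classes $\alpha$ and $\beta$ are nef on a smooth projective toric variety. So $\alpha^j\beta^k$ is a nonnegative combination of classes of torus-invariant subvarieties. On such a subvariety $\cS_M^\vee$ is a sum of tautological classes of minors. By the Littlewood--Richardson rule, the degree of $s_\mu(\cS_M^\vee)$ on it is a nonnegative combination of products of the degrees in Theorem~\ref{thm:LS}. Since $P_\lambda$ is a nonnegative combination of Schur functions, we obtain $c_\lambda(M)\ge0$.

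All the polynomials $Q_\lambda(1^t)$ have positive leading coefficients, so the terms of largest degree cannot cancel. Thus $c_\lambda(M)=0$ for $|\lambda|>d$. Setting $t=0$ gives $c_\varnothing(M)=1$.
\end{proof}

\begin{example}
We have $Q_{(1)}(1^t)=2t$, $Q_{(2)}(1^t)=2t^2$, $Q_{(3)}(1^t)=\frac13(4t^3+2t)$ and $Q_{(2,1)}(1^t)=\frac13(4t^3-4t)$. For the uniform matroid $U_{2,4}$ the expansion reads
\[
\tfrac23t^3+2t^2+\tfrac73t+1\ =\ \tfrac14Q_{(3)}(1^t)+\tfrac14Q_{(2,1)}(1^t)+Q_{(2)}(1^t)+\tfrac54Q_{(1)}(1^t)+1\enspace .
\]
\end{example}

\section{Real roots}\label{sec:real}
\noindent
This section is devoted to Theorem~\ref{thm:real}. It will follow from the next proposition.

\begin{proposition}\label{prop:Qpositive}
Let $\lambda_1>\cdots>\lambda_\ell\ge0$ with $\ell\ge2$ even. Then $Q_\lambda(1^t)>0$ for all real $t\ge20\ell$.
\end{proposition}

For integers $t$ this is clear, because $Q_\lambda(1^t)$ counts tableaux. Between the integers there are roots that the tableaux do not detect. For instance, $Q_{(3,2)}(1^t)=\frac4{15}t(t^2-1)(2t^2-3)$.

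For power series $f_0,\ldots,f_{\ell-1}$ in $y$ and integers $0\le l_0<\cdots<l_{\ell-1}$ we write
\[
[f_0,\ldots,f_{\ell-1}]_l\ :=\ \det\bigl([y^{l_i}]f_j\bigr)_{0\le i,j<\ell}\enspace .
\]
Our first step replaces the Pfaffian by a determinant of this kind.

\begin{lemma}\label{lem:casoratian}
Let $t>\ell$ be real, let $x=t-\ell+1$, and let $l$ list the parts of $\lambda$ in increasing order. Then $Q_\lambda(1^t)\ne0$ if and only if $[q^x,q^{x+2},\ldots,q^{x+2\ell-2}]_l\ne0$.
\end{lemma}

\begin{proof}
Apply $y\partial_y+z\partial_z$ to \eqref{eq:tworow}. Since $yq'(y)/q(y)=2y/(1-y^2)$, the right side becomes
\[
\frac{2t\,(y-z)(1-yz)}{(1-y^2)(1-z^2)}\;q(y)^tq(z)^t\ =\ \frac t2\left(\frac{q(y)}{q(z)}-\frac{q(z)}{q(y)}\right)q(y)^tq(z)^t\enspace .
\]
Therefore, for all $a,b\ge0$,
\begin{equation}\label{eq:CD}
(a+b)\,Q_{a,b}(t)\ =\ \frac t2\bigl(q_a(t+1)\,q_b(t-1)-q_a(t-1)\,q_b(t+1)\bigr)\enspace .
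\end{equation}

Put $a_i=q_{\lambda_i}(t+1)/q_{\lambda_i}(t-1)$. By \eqref{eq:pfaffian} and \eqref{eq:CD}, $Q_\lambda(1^t)$ is a positive multiple of the Pfaffian with entries
\[
\frac{a_i-a_j}{\lambda_i+\lambda_j}\ =\ \frac{(a_i-a_j)(\lambda_i-\lambda_j)}{\lambda_i^2-\lambda_j^2}\enspace .
\]
We apply \eqref{eq:okada} with $x_i=\lambda_i^2$ and $b_i=\lambda_i$. The factor $W(x;b)$ is then a nonzero Vandermonde determinant, up to sign. So $Q_\lambda(1^t)\ne0$ if and only if the $\ell$ functions
\begin{equation}\label{eq:span}
n\longmapsto n^{2k}q_n(t\pm1),\qquad 0\le k<\ell/2,
\end{equation}
are linearly independent on $\{\lambda_1,\ldots,\lambda_\ell\}$.

The case $b=0$ of \eqref{eq:CD} says that $2n\,q_n(s)=s\bigl(q_n(s+1)-q_n(s-1)\bigr)$. Using this twice gives
\[
4n^2q_n(s)\ =\ s(s+1)\,q_n(s+2)-2s^2q_n(s)+s(s-1)\,q_n(s-2)\enspace .
\]
Hence the functions \eqref{eq:span} arise from $q_n(t+1),q_n(t-1),\ldots,q_n(t+\ell-1),q_n(t-\ell+1)$ by a triangular matrix. Its diagonal entries are nonzero because $t>\ell$. This proves the lemma.
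\end{proof}

The next lemma says that the negative half of a strongly asymmetric weight is negligible, for moments of every order.

\begin{lemma}\label{lem:hankel}
Let $A\ge18\ell$ and $0\le B<1$. Put $w(u)=(1+u)^A(1-u)^B$ and $m_s=\int_{-1}^1u^sw(u)\,du$. Then all minors of order at most $\ell$ of the matrix $(m_{i+j})_{i,j\ge0}$ are positive.
\end{lemma}

\begin{proof}
A minor with consecutive rows and columns is a Gram determinant. By Fekete's criterion it is thus enough to show that $\int_{-1}^1u^sp(u)^2w(u)\,du>0$ for every $s\ge0$ and every real polynomial $p\ne0$ of degree less than $\ell$. We may assume that $s$ is odd. Let $I=\int_0^1u^sp(u)^2w(u)\,du$.

Fix $u\in(0,1)$, and put $\varepsilon=1-u$ and $J=[1-\varepsilon/2,\,1-\varepsilon/4]$. The increasing affine map from $J$ onto $[-1,1]$ sends $-u$ to a point $\zeta$ with $1\le|\zeta|\le16/\varepsilon$. The $k$-th Legendre polynomial has modulus at most $(2|\zeta|)^k$ at $\zeta$. Expanding $p$ in the orthonormal Legendre basis on $J$ and using the Cauchy--Schwarz inequality, we get
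\[
p(-u)^2\ \le\ \frac{4\ell^2}{\varepsilon}\left(\frac{32}\varepsilon\right)^{2\ell-2}\int_Jp^2\enspace .
\]
Every $v\in J$ satisfies $v\ge u$ and $w(v)\ge(3/2)^A\,\varepsilon/4$. So $u^s\int_Jp^2\le(2/3)^A(4/\varepsilon)\,I$. Moreover, $w(-u)\le2\varepsilon^A$. Since $(3/2)^{18}>1477$, these estimates combine to
\[
u^sp(-u)^2w(-u)\ \le\ \frac{\ell^2}{32}\,1024^\ell\left(\frac23\right)^A\varepsilon^{A-2\ell}\,I\ \le\ \frac{\ell^2\,(0.7)^\ell}{32}\,I\ \le\ \frac5{32}\,I\enspace .
\]
Integrating over $u\in(0,1)$ shows that the integral over $[-1,1]$ is at least $\frac{27}{32}I>0$.
\end{proof}

\begin{lemma}\label{lem:toeplitz}
Let $x\ge19\ell$ and $\ell\le g<\ell+1$ be real, and let $F=(1-y)^{-x}(1+y)^{-g}$. Then $[F,yF,\ldots,y^{\ell-1}F]_l>0$ for every $l$.
\end{lemma}

\begin{proof}
For $\mu,\nu>0$, Euler's beta integral gives
\[
(1-y)^{-\mu}(1+y)^{-\nu}\ =\ c_{\mu,\nu}\int_{-1}^1\frac{(1+u)^{\mu-1}(1-u)^{\nu-1}}{(1-uy)^{\mu+\nu}}\,du\enspace ,
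\]
where $c_{\mu,\nu}>0$. Let $\kappa=x+g-\ell+1$, and let $w$ be the weight of Lemma~\ref{lem:hankel} with $A=x-\ell$ and $B=g-\ell$. For $0\le j<\ell$ we take $\mu=x-j$ and $\nu=g-\ell+1+j$, and obtain
\[
[y^n]\,(1-y)^j(1+y)^{\ell-1-j}F\ =\ c_{\mu,\nu}\binom{\kappa+n-1}{n}\int_{-1}^1u^n\,(1-u)^j(1+u)^{\ell-1-j}\,w(u)\,du\enspace .
\]
The polynomials $(1-y)^j(1+y)^{\ell-1-j}$ form a basis of the polynomials of degree less than $\ell$. Changing bases on both sides yields
\[
[F,yF,\ldots,y^{\ell-1}F]_l\ =\ C\,\prod_{i}\binom{\kappa+l_i-1}{l_i}\cdot\det(m_{l_i+j})_{0\le i,j<\ell}\enspace ,
\]
where $C$ does not depend on $l$. The last determinant is positive by Lemma~\ref{lem:hankel}. For $l=(0,1,\ldots,\ell-1)$ the left side equals $1$, so $C>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Qpositive}]
The polynomial $Q_\lambda(1^t)$ is positive for large $t$, so it suffices to show that it does not vanish for $t\ge20\ell$. Put $x=t-\ell+1\ge19\ell$. Choose $g\in[\ell,\ell+1)$ such that $m=x+g$ is an integer. Then $q^x=(1+y)^mF$, with $F$ as in Lemma~\ref{lem:toeplitz}.

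Since $q^2=1+4y/(1-y)^2$, column operations show that the determinant in Lemma~\ref{lem:casoratian} is a positive multiple of
\[
[FG_0,\ldots,FG_{\ell-1}]_l\enspace ,\qquad\text{where}\qquad G_j=(1+y)^m\left(\frac y{(1-y)^2}\right)^j\enspace .
\]

We claim that all minors of the lower unitriangular matrix $([y^n]G_j)_{n,j\ge0}$ are nonnegative. This holds for the Toeplitz matrices of $1+y$ and $1/(1-y)$, and it is preserved by products. The matrix $R$ whose columns are the powers of $y/(1-y)^2$ satisfies $R=(1)\oplus TR$, where $T$ is the Toeplitz matrix of $(1-y)^{-2}$. So the property holds for all leading square submatrices of $R$, by induction on their size. The claim follows on multiplying by the Toeplitz matrix of $(1+y)^m$.

Let $\mathsf a_l=\det(y_i^{l_j})$ be the alternant in $\ell$ variables, and let $\delta=(0,1,\ldots,\ell-1)$. By the Cauchy--Binet formula, $\det(f_j(y_i))=\sum_l[f_0,\ldots,f_{\ell-1}]_l\,\mathsf a_l$ for any power series $f_j$. Therefore
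\[
\sum_l[FG_0,\ldots,FG_{\ell-1}]_l\,\mathsf a_l\ =\ \left(\sum_{l'}[F,\ldots,y^{\ell-1}F]_{l'}\,\frac{\mathsf a_{l'}}{\mathsf a_\delta}\right)\left(\sum_{l''}[G_0,\ldots,G_{\ell-1}]_{l''}\,\mathsf a_{l''}\right)\enspace .
\]
By the Littlewood--Richardson rule, each $\mathsf a_{l'}\mathsf a_{l''}/\mathsf a_\delta$ is a nonnegative combination of alternants. Keeping only the term $l''=\delta$ gives
\[
[FG_0,\ldots,FG_{\ell-1}]_l\ \ge\ [F,\ldots,y^{\ell-1}F]_l\ >\ 0\enspace .
\]
Lemma~\ref{lem:casoratian} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $\lambda\ne\varnothing$ have distinct parts and size at most $d$. Write it as $\lambda_1>\cdots>\lambda_\ell\ge0$ with $\ell\ge2$ even. Then $\ell^2/4\le\binom\ell2\le d$, so $20\ell\le40\sqrt d$. By Proposition~\ref{prop:Qpositive}, every term in Theorem~\ref{thm:expansion} is nonnegative for $t\ge40\sqrt d$. The term of the empty partition equals $1$.
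\end{proof}

\section{\texorpdfstring{$h^*$}{h*}-polynomials}\label{sec:hstar}
\noindent
In this section we prove Theorems~\ref{thm:limit} and~\ref{thm:complex}. We estimate the Ehrhart polynomial of $M_a$ at dilations of order $a^{3/2}$ and then read off the $h^*$-distribution from \eqref{eq:hstar}.

\subsection{The matroids}
Let $E$ be the disjoint union of a set $A$ of size $a$ and of $2a$ pairs $\{b_i,b_i'\}$. Let $U$ be the matroid on $E$ whose independent sets avoid $A$ and contain at most one element of each pair. Let $R$ be the loopless matroid of rank two on $E$ whose only nontrivial parallel class is $A$. The union $U\vee R$ has rank $2a+2$. We define $M_a$ as its truncation to rank $2a+1$.

For $x\in\RR^E$ and $t>0$ put $y_i=x_{b_i}+x_{b_i'}-t$. Writing $y^\pm=\max(\pm y,0)$, we set
\[
X=\sum_{e\in A}x_e\qquad\text{and}\qquad Y^\pm=\sum_{i=1}^{2a}y_i^\pm\enspace .
\]

\begin{lemma}\label{lem:polytope}
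The polytope $t\mathscr P(M_a)$ consists of the points $x\in[0,t]^E$ with
\begin{equation}\label{eq:constraints}
X\le t,\qquad X+Y^+\le2t,\qquad X+Y^+-Y^-=t\enspace .
\end{equation}
Its dimension is $d=5a-1$, so $M_a$ is connected.
\end{lemma}

\begin{proof}
We may take $t=1$. Suppose that $x\in[0,1]^E$ is written as $x'+x''$, with $x'$ and $x''$ in the independence polytopes of $U$ and $R$. Then $x''$ agrees with $x$ on $A$ and has sum at least $y_i^+$ on the $i$-th pair. The latter bounds can be attained with $0\le x''\le x$. So such a decomposition exists exactly when the two inequalities in \eqref{eq:constraints} hold. The equation says that the coordinate sum is $2a+1$.

The point with coordinates $\frac1{2a}$ on $A$ and $\frac12+\frac1{8a}$ elsewhere satisfies the equation, and it satisfies all inequalities strictly. This gives the dimension.
\end{proof}

The sizes are chosen so that $X$ is close to $t$ at a typical point of the polytope defined by the other constraints. Thus the inequality $X\le t$ cuts the bulk of that polytope in half. Passing from volume to lattice points shifts the mean of $X$ by about $a/2$, and this is comparable to its standard deviation when $t$ has order $a^{3/2}$.

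\subsection{Counting lattice points}
Consider the entire function
\[
L(v)\ :=\ \EE\,e^{v|N'|/\sqrt7}\ =\ \sqrt{\frac2\pi}\int_0^\infty e^{-s^2/2+vs/\sqrt7}\,ds\enspace .
\]
Let $V_a=h^*(\mathscr P(M_a),1)$. For complex $v\ne0$ we define
\[
\Phi_a(v)\ :=\ \frac{d!}{V_a}\;t^{-d}\,e^{-a^2/(2t)}\,\ehr(\mathscr P(M_a),t)\enspace ,\qquad\text{where }t=\frac{a^{3/2}}v\enspace .
\]

\begin{proposition}\label{prop:asymptotics}
Let $t=t_a\le a^3$ be positive integers such that $v_a=a^{3/2}/t_a$ converges to some $v\in[0,\infty)$. Then $\Phi_a(v_a)\to L(v)$.
\end{proposition}

For the proof we fix such a sequence and put $\theta=a/t$ and $\rho=e^{-\theta}$. Then $\theta\sqrt a\to v$ and $\theta\ge a^{-2}$. We let the $x_e$ for $e\in A$ and the $y_i$ be independent random variables with
\[
\PP(x_e=k)=(1-\rho)\rho^k\quad(k\ge0),\qquad\PP(y_i=k)=\frac{1-\rho}{1+\rho}\,\rho^{|k|}\quad(k\in\ZZ)\enspace .
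\]
For a number or a random variable $k$ we write $\widehat k=\theta(k-t)/\sqrt a$.

\begin{lemma}\label{lem:LLT}
The variable $\widehat X$ converges in distribution to a normal variable with mean $-v/2$ and variance $1$. Moreover, uniformly in $j,k\in\ZZ$,
\[
\frac a{\theta^2}\,\PP(Y^+=j,\ Y^-=k)\ =\ \gamma(\widehat j,\widehat k)+o(1)\enspace ,
\]
where $\gamma$ is the centered Gaussian density on $\RR^2$ with variances $3/2$ and covariance $-1/2$.
\end{lemma}

\begin{proof}
The variables $\theta x_e$ and $\theta y_i$ converge, with all their moments, to the laws with densities $e^{-s}$ on $[0,\infty)$ and $\frac12e^{-|s|}$ on $\RR$. In the limit $\theta x_e$ has variance $1$, while $\theta y_i^+$ and $\theta y_i^-$ have variance $3/4$ and covariance $-1/4$. Furthermore,
\[
\EE X=\frac a{e^\theta-1}=t-\frac a2+O(a\theta)\qquad\text{and}\qquad\EE Y^\pm=\frac a{\sinh\theta}=t+O(a\theta)\enspace .
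\]
Lyapunov's theorem gives the first claim. It also shows that the characteristic function $\psi_a(\eta)$ of $(\widehat{Y^+},\widehat{Y^-})$ converges pointwise to that of $\gamma$.

Let $\chi(\xi)=(1-\rho)/(1-\rho e^{\ii\xi})$. For $|\xi|\le\pi$ and large $a$ we have $|\chi(\xi)|^2\le\bigl(1+2\xi^2/(\pi\theta)^2\bigr)^{-1}$. The characteristic function of $(y_i^+,y_i^-)$ is
\[
\frac{\chi(\xi_1)+\rho\,e^{\ii\xi_2}\chi(\xi_2)}{1+\rho}\enspace .
\]
Hence there is $c>0$ with $|\psi_a(\eta)|\le\exp(-c\min(|\eta|^2,a))$ on the square $|\eta_1|,|\eta_2|\le\pi\sqrt a/\theta$. This square has area $O(a^5)$. The second claim follows by Fourier inversion, using dominated convergence on the region $|\eta|^2\le a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:asymptotics}]
A given value of $y_i$ arises from $\max(t+1-|y_i|,0)$ pairs of integers in $[0,t]$. For an integer $r\ge0$ consider the event
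\[
\mathscr E_r\ =\ \{X\le t,\ \ X+Y^+=2t-r,\ \ Y^-=t-r\}\enspace .
\]
The constraints \eqref{eq:constraints} hold if and only if one of these disjoint events occurs. On $\mathscr E_r$ we have $X+Y^++Y^-=3t-2r$. Therefore
\begin{equation}\label{eq:count}
\ehr(\mathscr P(M_a),t)\ =\ \frac{(t+1)^{2a}\,e^{3a}}{(1-\rho)^a}\left(\frac{1+\rho}{1-\rho}\right)^{2a}\sum_{r\ge0}\rho^{2r}\,\EE\bigl[\Omega\,\mathbf 1_{\mathscr E_r}\bigr]\enspace ,
\end{equation}
where $\Omega=\prod_i\max\bigl(1-|y_i|/(t+1),\,0\bigr)\in[0,1]$.

The terms with $r>a^{1/4}/\theta$ add up to less than any fixed power of $1/a$. For the other terms $\theta r/\sqrt a\to0$. As $X$ is independent of the $y_i$, Lemma~\ref{lem:LLT} gives, uniformly in these $r$,
\[
\frac a{\theta^2}\,\PP(\mathscr E_r)\ =\ \EE\bigl[\gamma(-\widehat X,0)\,\mathbf 1_{\widehat X\le0}\bigr]+o(1)\enspace .
\]
We have $\gamma(s,0)=\gamma(0,0)\,e^{-3s^2/8}$. So the right side converges to
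\[
\frac{\gamma(0,0)}{\sqrt{2\pi}}\int_{-\infty}^0e^{-3s^2/8-(s+v/2)^2/2}\,ds\ =\ \frac{\gamma(0,0)}{\sqrt7}\;e^{-v^2/8}\,L(v)\enspace .
\]

Next we treat $\Omega$. The event $\max_i|y_i|>a^{1/4}/\theta$ has probability at most $4a\,e^{-a^{1/4}}$, which is $o(\theta^2/a)$. By Lemma~\ref{lem:LLT}, the part of $\mathscr E_r$ on which $|\widehat X|>a^{1/4}$ also has probability $o(\theta^2/a)$. On the rest of $\mathscr E_r$ we have $\max_i|y_i|=o(t)$ and $Y^++Y^-=(2+o(1))\,t$, so that $\Omega=e^{-2}+o(1)$.

Since $\sum_r\rho^{2r}\sim1/(2\theta)$ and $\theta/a=1/t$, the sum in \eqref{eq:count} is asymptotic to $c_0\,t^{-1}e^{-v^2/8}L(v)$ for an absolute constant $c_0>0$. The other factors satisfy $(t+1)^{2a}\sim t^{2a}$ and
\[
(1-\rho)^{-a}\ \sim\ \theta^{-a}\,e^{a\theta/2-v^2/24},\qquad\left(\frac{1+\rho}{1-\rho}\right)^{2a}\ \sim\ \left(\frac2\theta\right)^{2a}e^{v^2/6}\enspace .
\]
As $\frac16-\frac1{24}-\frac18=0$, we arrive at
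\[
\ehr(\mathscr P(M_a),t)\ \sim\ C_a\,t^d\,e^{a^2/(2t)}\,L(v)\enspace ,\qquad C_a=c_0\,4^a(e/a)^{3a}\enspace .
\]
Finally, take $t_a=a^3$, so that $v=0$. By \eqref{eq:hstar} the left side is then asymptotic to $V_at^d/d!$. Hence $C_a\sim V_a/d!$, which finishes the proof.
\end{proof}

\subsection{The limit law}
Put $Z_a=(12a-5K_a)/\sqrt a$ and $J_a=\frac{d+1}2-K_a=\frac a{10}+\frac{\sqrt a}5Z_a$. Then $|J_a|\le5a/2$, and
\[
\sum_{i=1}^d(i-K_a)=dJ_a,\qquad\sum_{i=1}^d(i-K_a)^2=\frac{d(d^2-1)}{12}+dJ_a^2\enspace .
\]
Let $t=a^{3/2}/v$ and expand $\log\prod_i\bigl(1+(i-K_a)/t\bigr)$ to second order in \eqref{eq:hstar}. Since $5aJ_a/t=a^2/(2t)+vZ_a$, we obtain
\begin{equation}\label{eq:bridge}
\Phi_a(v)\ =\ \EE\exp\Bigl(vZ_a-v^2S_a+O(a^{-1/2})\Bigr),\qquad S_a=\frac{125}{24}+\frac52\left(\frac{J_a}a\right)^2\enspace .
\end{equation}
The error term is uniform in the value of $K_a$ and in bounded complex $v\ne0$. The variable $S_a$ is bounded by an absolute constant. Whenever $Z_a$ stays bounded, $S_a$ tends to $\frac{125}{24}+\frac1{40}=\frac{157}{30}$.

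\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For $v>0$ let $t_a=\lceil a^{3/2}/v\rceil$ and $v_a=a^{3/2}/t_a$. Proposition~\ref{prop:asymptotics} and \eqref{eq:bridge} show that $\EE e^{v_aZ_a}$ is bounded. As $v$ is arbitrary,
\begin{equation}\label{eq:moments}
\sup_a\ \EE\,e^{uZ_a}\ <\ \infty\qquad\text{for every }u>0\enspace .
\end{equation}

Consider a subsequence along which $Z_a$ converges in distribution to a variable $Z$ with values in $[-\infty,\infty]$. By \eqref{eq:moments} we have $Z<\infty$ almost surely, and the expression under the expectation in \eqref{eq:bridge} is uniformly integrable. It is uniformly small where $Z_a$ is very negative. Passing to the limit gives
\[
\EE\,e^{vZ}\ =\ e^{157v^2/30}\,L(v)\qquad\text{for all }v>0\enspace ,
\]
with the convention $e^{-\infty}=0$. Letting $v\downarrow0$ shows that $Z>-\infty$ almost surely. Both sides are holomorphic for $\re v>0$ and continuous for $\re v\ge0$, so they agree on the imaginary axis. Thus $Z$ has the law of $\sqrt{157/15}\,N+|N'|/\sqrt7$.

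This law does not depend on the subsequence, which proves the convergence. It has a nonzero third cumulant, so it is not normal. The last assertion follows from the convergence of types theorem.
\end{proof}

\subsection{Complex roots}
It remains to locate the zeros of the limit function.

\begin{lemma}\label{lem:zeros}
The function $L$ has infinitely many zeros, and all of them have positive real part.
\end{lemma}

\begin{proof}
Put $z=-v/\sqrt7$. Integration by parts gives
\[
\sqrt{\frac\pi2}\;z\,L(v)\ =\ 1-\int_0^\infty s\,e^{-s^2/2}\,e^{-zs}\,ds\enspace .
\]
If $\re z\ge0$ and $z\ne0$ then the integral has modulus less than $1$. As $L(0)=1$, there are no zeros with $\re v\le0$. The formula also shows that $|v|\,L(v)$ tends to a positive constant as $v\to-\infty$.

The function $L$ has order at most two. If it had finitely many zeros then, by Hadamard's theorem, it would be a polynomial times the exponential of a polynomial. Such a function cannot decay like $1/|v|$ along the negative real axis.
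\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
By \eqref{eq:bridge} and \eqref{eq:moments}, the holomorphic functions $\Phi_a$ are uniformly bounded on compact subsets of the half-plane $\re v>0$. By Theorem~\ref{thm:limit} and uniform integrability they converge there pointwise to $L$. So they converge locally uniformly.

Choose $k$ distinct zeros $v_1,\ldots,v_k$ of $L$, which lie in this half-plane by Lemma~\ref{lem:zeros}. By Hurwitz's theorem, $\Phi_a$ has zeros converging to each $v_j$. These give Ehrhart roots $(1+o(1))\,a^{3/2}/v_j$, and $\re(1/v_j)>0$. This proves the first assertion.

In the same way,
\[
\EE\,e^{vZ_a}\ =\ \frac{e^{12v\sqrt a}}{V_a}\;h^*\bigl(\mathscr P(M_a),\,e^{-5v/\sqrt a}\bigr)
\]
converges locally uniformly on the half-plane to $e^{157v^2/30}L(v)$. Hence the $h^*$-polynomial has the roots $1-(5+o(1))\,v_j/\sqrt a$. They are not real, because the $h^*$-polynomial has no positive root.
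\end{proof}

\section{Open Questions}\label{sec:open}
\noindent
We end with two problems suggested by these results.

\subsection{Shifted Ehrhart polynomials}
Liu and Zhang \cite{LiuZhang} study the least shift of the variable after which an Ehrhart polynomial has positive coefficients. They observe that a shift by one suffices for Ferroni's first counterexample. We expect the following strengthening of Theorem~\ref{thm:real}.

\begin{conj}
For every matroid $M$ the polynomial $\ehr(\mathscr P(M),t+1)$ has positive coefficients.
\end{conj}

A first step would be to show that $Q_\lambda(1^{t+c})$ has nonnegative coefficients once $c$ exceeds a constant multiple of the number of parts of $\lambda$. By Theorem~\ref{thm:expansion}, a shift of order $\sqrt d$ would then suffice for all matroids. Such a shift cannot be obtained by moving all roots into the left half-plane, as Theorem~\ref{thm:complex} shows.

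\subsection{Limits of \texorpdfstring{$h^*$}{h*}-distributions}
The law in Theorem~\ref{thm:limit} is a convolution of two log-concave laws, so it is log-concave. It is therefore consistent with the unimodality conjecture.

\begin{question}
Which laws are scaling limits of $h^*$-distributions of matroid polytopes? Are all of them log-concave?
\end{question}

A limit law that is not unimodal would disprove the conjecture of De Loera, Haws and K\"oppe.

\begin{thebibliography}{99}

\bibitem{AZ} K.~A. Adiprasito and M.~Zhang. Unimodality of the hypersimplex. arXiv:2612.39016, 2026.

\bibitem{BDDPS} M.~Beck, J.~A. De Loera, M.~Develin, J.~Pfeifle, and R.~P. Stanley. Coefficients and roots of Ehrhart polynomials. \emph{Contemp. Math.}, 374:15--36, 2005.

\bibitem{BEST} A.~Berget, C.~Eur, H.~Spink, and D.~Tseng. Tautological classes of matroids. \emph{Invent. Math.}, 233:951--1039, 2023.

\bibitem{BHMMV} B.~Braun, M.~Hlavacek, C.~J. Meza, S.~Morales, and A.~R. Vindas-Mel\'endez. Ehrhart $h^*$-distributions. arXiv:2607.15886, 2026.

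\bibitem{DHK} J.~A. De Loera, D.~C. Haws, and M.~K\"oppe. Ehrhart polynomials of matroid polytopes and polymatroids. \emph{Discrete Comput. Geom.}, 42:670--702, 2009.

\bibitem{EFLS} C.~Eur, A.~Fink, M.~Larson, and H.~Spink. Signed permutohedra, delta-matroids, and beyond. \emph{Proc. Lond. Math. Soc.}, 128, 2024.

\bibitem{Ferroni} L.~Ferroni. Matroids are not Ehrhart positive. \emph{Adv. Math.}, 402:108337, 2022.

\bibitem{FJS} L.~Ferroni, K.~Jochemko, and B.~Schr\"oter. Ehrhart polynomials of rank two matroids. \emph{Adv. in Appl. Math.}, 141:102410, 2022.

\bibitem{Fu} H.~Fu. Real-rootedness and ultra log-concavity of rank-two matroid Ehrhart $h^*$-polynomials. arXiv:2609.37439, 2026.

\bibitem{HSVV} J.~P. Hamre, B.~Schr\"oter, L.~Vecchi, and E.~Verkama. Chow classes of matroids and standard Young tableaux. arXiv:2511.01711, 2025.

\bibitem{Harper} L.~H. Harper. Stirling behavior is asymptotically normal. \emph{Ann. Math. Statist.}, 38:410--414, 1967.

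\bibitem{Higashitani} A.~Higashitani. Counterexamples of the conjecture on roots of Ehrhart polynomials. \emph{Discrete Comput. Geom.}, 47:618--623, 2012.

\bibitem{IOTZ} M.~Ishikawa, S.~Okada, H.~Tagawa, and J.~Zeng. Generalizations of Cauchy's determinant and Schur's Pfaffian. \emph{Adv. in Appl. Math.}, 36:251--287, 2006.

\bibitem{Karlin} S.~Karlin. \emph{Total positivity, Vol.~I}. Stanford University Press, 1968.

\bibitem{LS} M.~Larson and A.~Stapledon. Positivity properties of Schur classes. arXiv:2609.13025, 2026.

\bibitem{LiShao} Y.~Li and S.~Shao. Polypositroids are Ehrhart positive. arXiv:2611.36392, 2026.

\bibitem{LiuZhang} F.~Liu and Z.~Zhang. Taylor positivity of Ehrhart polynomials. arXiv:2609.03327, 2026.

\bibitem{Macdonald} I.~G. Macdonald. \emph{Symmetric functions and Hall polynomials}. Oxford University Press, second edition, 1995.

\bibitem{OhsugiShibata} H.~Ohsugi and K.~Shibata. Smooth Fano polytopes whose Ehrhart polynomial has a root with large real part. \emph{Discrete Comput. Geom.}, 47:624--628, 2012.

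\bibitem{Okada} S.~Okada. Applications of minor summation formulas to rectangular-shaped representations of classical groups. \emph{J. Algebra}, 205:337--367, 1998.

\bibitem{Schrijver} A.~Schrijver. \emph{Combinatorial optimization. Polyhedra and efficiency, Vol.~B}. Springer, 2003.

\bibitem{Stanley} R.~P. Stanley. Decompositions of rational convex polytopes. \emph{Ann. Discrete Math.}, 6:333--342, 1980.

\bibitem{Stembridge} J.~R. Stembridge. Shifted tableaux and the projective representations of symmetric groups. \emph{Adv. Math.}, 74:87--134, 1989.

\end{thebibliography}

\end{document}
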